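\documentclass[prl,aps,floats,twocolumn]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{All minimal perfect porcupines: isotropic gravitational wave networks from equilateral pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A perfect porcupine is a network of gravitational wave detectors that is equally sensitive to every direction and polarization. It needs at least 5 detectors, and one configuration of 5 two-arm interferometers was known explicitly. I find all of them, in closed form. Five sites can host such a network if and only if their zenith directions have zero quadrupole moment, and there are then exactly two ways to aim the arms. Up to rotation, the solutions correspond one-to-one with equilateral plane pentagons, so they form a surface of genus 4. I give one with every site on land. I also classify the 5 detector networks that mix one-arm and two-arm detectors, and prove that $N$ identical one-arm detectors can form a perfect porcupine if and only if $N=6$ or $N\geq9$.
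\end{abstract}
\maketitle

\section{Introduction}

Gravitational waves have now been observed for more than a decade \cite{GW150914}, and new observatories are being planned. Their value as a network depends on where they stand and which way their arms point \cite{Schutz}. Boyle \cite{Boyle1} singled out an ideal case, the ``perfect porcupine,'' whose sensitivity is the same for all directions and polarizations. His minimal examples were 6 one-arm detectors along the diameters of an icosahedron (see also \cite{JM,Cerdonio}), and one arrangement of 5 two-arm detectors with five-fold symmetry.

In a sequel \cite{Boyle2}, he expressed perfection of $N$ identical detectors as a tensor equation. It amounts to 14 conditions on $2N-3$ angles for one-arm detectors, or on $3N-3$ angles for two-arm detectors. He stated, without proof, that the icosahedron is the only one-arm solution with $N<9$, and that two-arm solutions come in continuous families for $N\geq5$. He posed as an open problem to find the general solution, and asked which solutions could be placed on the Earth's land.

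Here I find the general solution whenever the conditions outnumber the angles: $N\leq8$ for one-arm detectors, and $N\leq5$ for two-arm detectors. The main result is the two-arm case $N=5$. There, five of the conditions involve only the sites. The other nine must be met by choosing just five arm azimuths, which looks hopeless. We shall see that it can always be done, in exactly two ways. Together with a classification of mixed networks, this gives every perfect porcupine of the minimum size 5 that can be built from the two kinds of detector.

\section{Properties of Perfect Porcupines}

This section puts the condition for perfection into the forms needed later. The following three sections solve it.

Let $V$ be the 5-dimensional space of real, symmetric, traceless $3\times3$ matrices, with $\langle A,B\rangle={\rm Tr}[AB]$. Greek indices label detectors, all sums are written explicitly, and $\hat p\hat q$ denotes the outer product of two unit vectors. A gravitational wave couples only to the traceless part of an antenna projector. Normalized to unit length, this part is
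\begin{equation}
\label{E}
E=\sqrt{\tfrac32}\left(\hat m\hat m-\tfrac13 I\right)
\quad{\rm or}\quad
E=\tfrac{1}{\sqrt2}\left(\hat p\hat p-\hat q\hat q\right),
\end{equation}
for one arm along $\hat m$, or for two perpendicular arms along $\hat p$ and $\hat q$. In the second case I call $\hat r=\hat p\times\hat q$ the {\it normal}. For a horizontal detector it is the zenith direction, up to sign. The two-arm tensors are precisely the unit elements of $V$ with zero determinant. (An equal-arm interferometer with another opening angle has a multiple of such a tensor, so it is covered too.)

As in \cite{Boyle1}, the arms are short compared with the wavelength, and the noise is stationary, gaussian and uncorrelated between detectors. Then
\begin{equation}
\label{snr}
{\rm SNR}^2=\int df\,\sum_{\alpha=1}^N w_\alpha(f)\,
\big|\langle E_\alpha,\tilde h(f)\rangle\big|^2 .
\end{equation}
For a two-arm detector with frequency response $\tilde W_\alpha$ and noise spectrum $S_\alpha$, the weight is $w_\alpha=|\tilde W_\alpha|^2/S_\alpha$. For a one-arm detector it is $2/3$ of this. Translating a detector only multiplies its signal by a phase, so (\ref{snr}) holds however far apart the detectors are.

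Fix a frequency, with all $w_\alpha>0$. The network is perfect if there is a constant $c$ such that $\sum_\alpha w_\alpha|\langle E_\alpha,h\rangle|^2=c|h|^2$ for every transverse traceless $h$. This is equivalent to
\begin{equation}
\label{frame}
\sum_\alpha w_\alpha E_\alpha\otimes E_\alpha=c\,1_V ,
\end{equation}
which is the traceless part of the condition used in \cite{Boyle2}. Clearly (\ref{frame}) is sufficient. For necessity, note that any $h\in V$ lies in the plane of traceless matrices that are diagonal in some basis. On that plane the quadratic form $\sum_\alpha w_\alpha\langle E_\alpha,h\rangle^2-c|h|^2$ vanishes along three distinct lines, those of ${\rm diag}(1,-1,0)$ and its permutations. So it vanishes on the whole plane.

We need three consequences of (\ref{frame}).

(i) Its rank gives $N\geq5$, and its trace gives $\sum_\alpha w_\alpha=5c$. When $N=5$, it says that the square matrix with columns $\sqrt{w_\alpha/c}\,E_\alpha$ is orthogonal. So a 5 detector network is perfect if and only if its weights are equal and its $E_\alpha$ are orthonormal.

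(ii) Contracting one pair of spatial indices gives a rotationally invariant matrix of trace $5c$:
\begin{equation}
\label{square}
\sum_\alpha w_\alpha E_\alpha^2=\tfrac53\,c\,I .
\end{equation}
Here $E^2=\frac12\hat m\hat m+\frac16I$ for one arm, and $E^2=\frac12(I-\hat r\hat r)$ for two.

(iii) Eq.~(\ref{frame}) is equivalent to the polynomial identity
\begin{equation}
\label{quartic}
\sum_\alpha w_\alpha(\vec x\cdot E_\alpha\vec x)^2=\tfrac23\,c\,|\vec x|^4 .
\end{equation}
Indeed, the linear map $E\otimes E\mapsto(\vec x\cdot E\vec x)^2$ takes (\ref{frame}) to (\ref{quartic}). It maps the 15-dimensional space of symmetric operators on $V$ to the 15-dimensional space of quartics, and commutes with rotations. Its image contains $(x_1^2-x_2^2)^2+(2x_1x_2)^2$. On the unit sphere this is $\frac{8}{15}-\frac{16}{21}P_2(x_3)+\frac{8}{35}P_4(x_3)$, which has a nonzero part in each of the multipoles $\ell=0,2,4$. So the map is onto, and therefore one-to-one.

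\section{Networks of one-arm detectors}

{\it A perfect porcupine of $N$ identical one-arm detectors exists if and only if $N=6$ or $N\geq9$.}

The points $\pm\hat m_\alpha$ of such a network form an antipodal spherical 5-design \cite{DGS}. It is known that the icosahedron is the only solution for $N=6$, and Reznick \cite{Reznick} excluded $N=7$. The new case is $N=8$. Spherical 5-designs with 16 points do exist \cite{Reznick,HS}, and we shall see that none is antipodal. I include short arguments for the other values of $N$.

With equal weights, (\ref{square}) gives $\sum_\alpha\hat m_\alpha\hat m_\alpha=\frac N3I$, so $\sum_\alpha E_\alpha=0$. Let $g_{\alpha\beta}=\hat m_\alpha\cdot\hat m_\beta$, so that $\langle E_\alpha,E_\beta\rangle=(3g_{\alpha\beta}^2-1)/2$. By (\ref{frame}), the matrix $\frac5N\langle E_\alpha,E_\beta\rangle$ is an orthogonal projector of rank 5, and it annihilates $(1,\ldots,1)$. Therefore
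\begin{equation}
R_{\alpha\beta}=\delta_{\alpha\beta}-\frac1N-\frac5N\langle E_\alpha,E_\beta\rangle
\end{equation}
is an orthogonal projector of rank $N-6$ whose rows sum to zero. Its entries are
\begin{equation}
NR_{\alpha\alpha}=N-6,\qquad
NR_{\alpha\beta}=\frac{3-15g_{\alpha\beta}^2}{2}\quad(\alpha\neq\beta).
\end{equation}
In particular $N\geq6$. If $N=7$, then $7R$ has rank one and unit diagonal, so its entries are $\pm1$. Seven such numbers cannot sum to zero.

Now let $N=8$. Then $4R$ is the grammian of 8 unit vectors in a plane, with polar angles $\theta_\alpha$, say. For $\alpha\neq\beta$ this gives
\begin{equation}
\sqrt{15}\,|g_{\alpha\beta}|=\chi(\theta_\alpha-\theta_\beta),
\qquad \chi(\theta)=\sqrt{3-4\cos\theta}.
\end{equation}
I will show that this forces four of the $\hat m_\alpha$ to be linearly independent.

Since $\chi$ must be real, any two of the angles are separated by at least $\arccos\frac34>\frac\pi4-\tau$, where $\tau=0.063$. The eight gaps around the circle add up to $2\pi$, so some three consecutive gaps add up to at most $3\pi/4$. Label the four detectors bounding these gaps $1,2,3,4$, in order. The gaps are then at most $\frac\pi4+t_i$, for some numbers with
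\begin{equation}
\label{triangle}
t_1+t_2+t_3=0,\qquad t_i\geq-\tau .
\end{equation}
On $[\arccos\frac34,\pi]$ the function $\chi$ is increasing. It is also concave, because $\chi^3\chi''=-2(2\cos^2\theta-3\cos\theta+2)<0$. Bounding it by its tangents at $\pi/4$ and $\pi/2$, we obtain $\sqrt{15}\,|g_{\alpha\beta}|\leq M_{\alpha\beta}$ for distinct $\alpha,\beta\leq4$. Here $M$ is the symmetric matrix with zero diagonal and
\begin{eqnarray}
M_{i,i+1}&=&\sqrt2-1+(2+\sqrt2)\,t_i ,\nonumber\\
M_{13}&=&\sqrt3-2t_3/\sqrt3 ,\nonumber\\
M_{24}&=&\sqrt3-2t_1/\sqrt3 ,\nonumber\\
M_{14}&=&\sqrt2+1 .
\end{eqnarray}
Since $M$ is affine in $t$, its largest eigenvalue is convex in $t$, and is greatest at a corner of the triangle (\ref{triangle}). Up to reversing the labels, the corners are $\tau(2,-1,-1)$ and $\tau(-1,2,-1)$. At these corners the entries of $M$ are nonnegative, and bounded above by
\begin{equation}
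\begin{array}{c|cccccc}
t/\tau&M_{12}&M_{23}&M_{34}&M_{13}&M_{24}&M_{14}\\ \hline
(2,-1,-1)&0.85&0.20&0.20&1.81&1.59&2.42\\
(-1,2,-1)&0.20&0.85&0.20&1.81&1.81&2.42
\end{array}
\end{equation}
Take $y=(1,0.64,0.56,0.93)$ in the first case and $y=(1,0.68,0.68,1)$ in the second. In both cases $My\leq3.82\,y$, component by component, so no eigenvalue of $M$ exceeds $3.82$. For any unit vector $a\in\mathbb R^4$ we therefore have
\begin{eqnarray}
\Big|\sum_{\alpha=1}^4a_\alpha\hat m_\alpha\Big|^2
&\geq&1-\frac{1}{\sqrt{15}}\sum_{\alpha,\beta}M_{\alpha\beta}|a_\alpha||a_\beta|\nonumber\\
&\geq&1-\frac{3.82}{\sqrt{15}}>0 .
\end{eqnarray}
Four vectors in $\mathbb R^3$ cannot be independent, so $N=8$ is impossible.

For $N\geq9$ we use the standard construction from rings \cite{Bajnok,Reznick}. Since $(\hat m\cdot h\hat m)^2$ is a quartic in $\hat m$, it suffices that all spherical harmonics with $\ell=2,4$ sum to zero over the $\hat m_\alpha$. Put $k$ arms at equally spaced azimuths and height $\sqrt v$. This ring cancels every harmonic whose azimuthal number is not a multiple of $k$. The axisymmetric harmonics cancel when $v$ has mean $1/3$ and variance $\sigma^2=4/45$ over the network.

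For $N\geq10$, take two rings of $k=\lfloor N/2\rfloor$ and $k'=N-k$ arms, at $v=\frac13+\sigma\sqrt{k'/k}$ and $v=\frac13-\sigma\sqrt{k/k'}$ respectively. Both values lie in $(0,1)$. For $N=9$, take three rings of 3 arms, at $v_1=\frac13+\sqrt2\sigma$ and $v_2=v_3=\frac13-\sigma/\sqrt2$. Only $Y_{4,\pm3}$ remains. Ring $j$ contributes to it with an adjustable phase, and with modulus proportional to $v_j^{1/2}(1-v_j)^{3/2}$. These three numbers, approximately $0.105$, $0.288$ and $0.288$, are the sides of a triangle, so the contributions can be made to cancel.

\section{Networks of two-arm detectors}

Turning a detector by $90^\circ$ about its normal only changes the sign of its output, so I regard this as the same detector.

{\it Five unit vectors $\hat r_\alpha$ are the normals of a perfect porcupine of 5 two-arm detectors if and only if
\begin{equation}
\label{sites}
\sum_{\alpha=1}^5\hat r_\alpha\hat r_\alpha=\tfrac53I .
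\end{equation}
There are then exactly two ways to aim the arms, given by Eqs.~(\ref{solution}, \ref{XY}) below. Labeled networks, up to rotation, are in one-to-one correspondence with labeled equilateral plane pentagons, up to rotation.}

By property (i), we may set $w_\alpha=c=1$. Then (\ref{sites}) is just (\ref{square}), so it is necessary. Assume from now on that it holds.

\subsection{The solution}

First we solve (\ref{sites}), using two standard tools: the complement of a tight frame \cite{DS}, and the squaring map from 2-planes to polygons \cite{HK}. Let $G_{\alpha\beta}=\hat r_\alpha\cdot\hat r_\beta$. Eq.~(\ref{sites}) says that $\frac35G$ is a projector of rank 3. So $\frac52(1-\frac35G)$ is positive semidefinite, with rank 2 and unit diagonal. It is thus the grammian of five unit complex numbers $\zeta_\alpha={\rm e}^{i\phi_\alpha}$. With $\phi_{\alpha\beta}=\phi_\alpha-\phi_\beta$,
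\begin{equation}
\label{gram}
G_{\alpha\beta}=\tfrac53\delta_{\alpha\beta}-\tfrac23\cos\phi_{\alpha\beta}.
\end{equation}
The two nonzero eigenvalues of the matrix $\cos\phi_{\alpha\beta}$ are $\frac12(5\pm|\sum_\alpha\zeta_\alpha^2|)$, and both must equal $\frac52$. Hence
\begin{equation}
\label{pentagon}
\sum_\alpha z_\alpha=0,\qquad z_\alpha\equiv\zeta_\alpha^2 .
\end{equation}
The $z_\alpha$ are the edges of an equilateral pentagon, which may cross itself. Conversely, for any such pentagon, (\ref{gram}) is the grammian of five unit vectors obeying (\ref{sites}). Also $G\zeta=0$, so
\begin{equation}
\label{relation}
\sum_\alpha\zeta_\alpha\hat r_\alpha=0 .
\end{equation}

Choose the common phase of the $\zeta_\alpha$ so that $\prod_\alpha\zeta_\alpha=1$. Define $b=-\frac12\sum_\alpha z_\alpha^2$, and
\begin{equation}
\vec\mu_\alpha=\hat p_\alpha+i\hat q_\alpha,\qquad
F_\alpha=\prod_{\beta\neq\alpha}(\vec\mu_\alpha\cdot\hat r_\beta).
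\end{equation}
Then the network is perfect if and only if
\begin{equation}
\label{solution}
F_\alpha=X_\alpha+iY\qquad(\alpha=1,\ldots,5),
\end{equation}
where
\begin{subequations}
\label{XY}
\begin{eqnarray}
\label{X}
X_\alpha&=&\tfrac{1}{81}\,{\rm Re}\left[11\zeta_\alpha^5+5b\,\zeta_\alpha\right],\\
\label{Y}
Y&=&\pm\tfrac{1}{81}\sqrt{24\,(121-|b|^2)},
\end{eqnarray}
\end{subequations}
with the same sign for all five detectors. Turning detector $\alpha$ by $\psi$ about its normal multiplies $F_\alpha$ by ${\rm e}^{-4i\psi}$ and leaves the other $F_\beta$ alone. So (\ref{solution}) gives each azimuth separately, modulo $90^\circ$.

\subsection{Derivation}

We have $4(\vec x\cdot E\vec x)^2={\rm Re}(\vec\mu\cdot\vec x)^4+[|\vec x|^2-(\hat r\cdot\vec x)^2]^2$. Given (\ref{sites}), the identity (\ref{quartic}) therefore says that
\begin{equation}
\label{D}
D(\vec x)\equiv\sum_\alpha\left[{\rm Re}(\vec\mu_\alpha\cdot\vec x)^4+(\hat r_\alpha\cdot\vec x)^4\right]-|\vec x|^4
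\end{equation}
vanishes. Since $\vec\mu_\alpha\cdot\vec\mu_\alpha=0$, we find $\nabla^2D=12\sum_\alpha(\hat r_\alpha\cdot\vec x)^2-20|\vec x|^2=0$. So $D$ lies in the 9-dimensional space of harmonic quartics. The idea is to find coordinates on this space in which the azimuths decouple.

{\it Step 1: nine coordinates.} Regard a quartic $H$ as a symmetric 4-linear form. Let $T_\alpha[H]$ be its value on the four normals other than $\hat r_\alpha$. For $\alpha\leq4$, let $U_\alpha[H]$ be its value on $\hat r_\alpha\times\hat r_5$ and the three remaining normals.

Consider $H={\rm Re}\sum_\alpha d_\alpha(\vec\mu_\alpha\cdot\vec x)^4$, which is harmonic for any complex $d_\alpha$. Using $\vec\mu_\alpha\cdot\hat r_\alpha=0$ and $\vec\mu_\alpha\times\hat r_\alpha=i\vec\mu_\alpha$, we get
\begin{subequations}
\label{tests}
\begin{eqnarray}
T_\alpha[H]&=&{\rm Re}(d_\alpha F_\alpha),\\
U_\alpha[H]&=&{\rm Im}(d_5F_5)-{\rm Im}(d_\alpha F_\alpha).
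\end{eqnarray}
\end{subequations}
Moreover
\begin{equation}
\label{modulus}
|F_\alpha|^2=\prod_{\beta\neq\alpha}(1-G_{\alpha\beta}^2),
\end{equation}
which is nonzero by (\ref{gram}). So the nine numbers (\ref{tests}) can take arbitrary real values. The map $(T,U)$ from harmonic quartics to $\mathbb R^9$ is thus onto, and hence one-to-one. The network is perfect if and only if all $T_\alpha[D]$ and $U_\alpha[D]$ vanish.

{\it Step 2: the imaginary parts.} By symmetry it suffices to compute $U_4[D]$. With $\vec\nu=\hat r_4\times\hat r_5$,
\begin{eqnarray}
\label{U}
U_4[D]&=&{\rm Im}F_5-{\rm Im}F_4\nonumber\\
&&+\sum_{\rm cyc}(\vec\nu\cdot\hat r_1)\left(G_{12}G_{13}-\tfrac13G_{23}\right),
\end{eqnarray}
where the sum is over cyclic permutations of $1,2,3$. By (\ref{relation}), $\sum_{\alpha\leq3}(\vec\nu\cdot\hat r_\alpha)\zeta_\alpha=0$. The numbers $\zeta_1,\zeta_2,\zeta_3$ span the plane, since otherwise $z_1=z_2=z_3$ and the pentagon could not close. So they obey only one real linear relation, up to scale, and
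\[
(\vec\nu\cdot\hat r_1,\vec\nu\cdot\hat r_2,\vec\nu\cdot\hat r_3)\propto(\sin\phi_{23},\sin\phi_{31},\sin\phi_{12}).
\]
By (\ref{gram}), $G_{12}G_{13}-\frac13G_{23}=\frac29[2\cos\phi_{23}+\cos(\phi_{12}+\phi_{13})]$. The sum in (\ref{U}) is therefore proportional to
\begin{equation}
\sum_{\rm cyc}\left[\sin2\phi_{23}-\tfrac12\sin2\phi_{31}-\tfrac12\sin2\phi_{12}\right]=0 .
\end{equation}
Thus the $U_\alpha[D]$ vanish exactly when the five $F_\alpha$ have a common imaginary part, which we call $Y$.

{\it Step 3: the real parts.} By symmetry it suffices to compute $T_5[D]={\rm Re}F_5-X_5$, where for now $X_5$ is defined by
\begin{eqnarray}
\label{X5}
X_5&=&\tfrac13(G_{12}G_{34}+G_{13}G_{24}+G_{14}G_{23})\nonumber\\
&&-\prod_{\beta\leq4}G_{5\beta}-\sum_{\gamma\leq4}\prod_{\beta\leq4}G_{\gamma\beta}.
\end{eqnarray}
Write $\zeta=\zeta_5$, $z=z_5$, and $s=\sum_{\beta<\gamma\leq4}z_\beta z_\gamma$. Eq.~(\ref{pentagon}), its complex conjugate, and $\prod_\alpha z_\alpha=1$ give
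\begin{equation}
P(y)\equiv\prod_{\beta\leq4}(y+z_\beta)=y^4-zy^3+sy^2-\frac{y}{z^2}+\frac1z .
\end{equation}
They also show that the sums of $z_\gamma^2$, $z_\gamma$, $z_\gamma^{-1}$ and $z_\gamma^{-2}$ over $\gamma\leq4$ are $z^2-2s$, $-z$, $-z^{-1}$ and $z^{-2}-2sz$. Off the diagonal, $G_{\beta\gamma}=-(z_\beta+z_\gamma)/(3\zeta_\beta\zeta_\gamma)$. Since $\zeta_1\zeta_2\zeta_3\zeta_4=1/\zeta$, the first line of (\ref{X5}) is $2\zeta s/27$, and
\begin{eqnarray}
\prod_{\beta\leq4}G_{5\beta}&=&\frac{\zeta P(z)}{81z^2}=\frac{\zeta s}{81},\\
\sum_{\gamma\leq4}\prod_{\beta\leq4}G_{\gamma\beta}&=&-\frac{\zeta}{54}\sum_{\gamma\leq4}\frac{P(z_\gamma)}{z_\gamma^2}
=-\frac{\zeta^5+\zeta^{-5}}{27}.\quad
\end{eqnarray}
In particular $u\equiv\zeta s$ is real. Writing $\zeta^5=\xi+i\eta$, we obtain
\begin{equation}
\label{Xu}
81X_5=5u+6\xi .
\end{equation}
Finally $b=s-z^2$, so
\begin{equation}
\label{bu}
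b\,\zeta=u-\zeta^5,\qquad |b|^2=u^2-2u\xi+1 .
\end{equation}
The first of these turns (\ref{Xu}) into (\ref{X}).

{\it Step 4: the moduli.} We now know that the network is perfect if and only if $F_\alpha=X_\alpha+iY$ for a single real $Y$. The phase of each $F_\alpha$ is ours to choose, but its modulus is fixed by (\ref{modulus}). So a solution exists exactly when $|F_\alpha|^2-X_\alpha^2$ is nonnegative and independent of $\alpha$.

Let $\lambda=(7+3\sqrt5)/2$, the fourth power of the golden ratio, so that $\lambda+\lambda^{-1}=7$. Then
\begin{equation}
1-G_{5\beta}^2=\frac19\Big(7-\frac{z}{z_\beta}-\frac{z_\beta}{z}\Big)
=\frac{|\lambda z-z_\beta|^2}{9\lambda}.
\end{equation}
Hence $81|F_5|$ is the modulus of
\begin{eqnarray}
\frac{\zeta P(-\lambda z)}{\lambda^2z^2}
&=&u+(\lambda^2+\lambda)\zeta^5+(\lambda^{-2}+\lambda^{-1})\zeta^{-5}\nonumber\\
&=&u+54\,\xi+24\sqrt5\,i\eta .
\end{eqnarray}
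Using $\eta^2=1-\xi^2$ and (\ref{Xu}, \ref{bu}), we find
\begin{eqnarray}
81^2(|F_5|^2-X_5^2)&=&(u+54\xi)^2+2880\,\eta^2\nonumber\\
&&-(5u+6\xi)^2\nonumber\\
&=&2880-24(u^2-2u\xi)\nonumber\\
&=&24\,(121-|b|^2).
\end{eqnarray}
The last expression is symmetric in the five detectors, so every $\alpha$ gives the same value. It is strictly positive, because $|b|\leq5/2$. There are therefore exactly two solutions, with $Y$ given by (\ref{Y}).

{\it Step 5: the space of solutions.} A network determines its normals only up to sign. Reversing $\hat r_\alpha$, by exchanging $\hat p_\alpha$ and $\hat q_\alpha$, conjugates $F_\alpha$ and negates the other $F_\beta$. So it reverses $Y$, and requiring $Y>0$ fixes the normals up to an even number of reversals. Networks thus correspond one-to-one with solutions of (\ref{sites}), modulo even reversals.

The three rows of the matrix $(\hat r_1\cdots\hat r_5)$ are orthogonal and of equal length. Up to a spatial rotation, they amount to an oriented 3-plane in $\mathbb R^5$. Its oriented orthogonal complement has the basis $({\rm Re}\,\zeta_\alpha),({\rm Im}\,\zeta_\alpha)$, and amounts to the $\zeta_\alpha$ up to a common phase. An even reversal preserves the orientation of $\mathbb R^5$, so it acts on the $\zeta_\alpha$ by the same sign changes. Since 5 is odd, these sign changes and the common phase $-1$ generate all sign changes. What remains is the list of squares $z_\alpha$, up to a common phase: a pentagon up to rotation. This completes the proof.

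The correspondence is continuous in both directions. The space of labeled equilateral plane pentagons, modulo orientation preserving motions, is a closed orientable surface of genus 4 \cite{Havel,KM}. So the same is true of the space of minimal two-arm perfect porcupines. In particular, any one of them can be deformed into any other while staying perfect.

\subsection{Examples}

The regular pentagon $\zeta_\alpha={\rm e}^{4\pi i\alpha/5}$ has $b=0$, $81X_\alpha=11$ and $81|F_\alpha|=55$. The normals are equally spaced on a cone, and each detector is turned from its mirror symmetric position by an angle $\kappa$ with $\cos4\kappa=1/5$. This is the configuration of \cite{Boyle1}, where $\cos2\kappa=\sqrt{3/5}$.

For horizontal detectors on a spherical Earth, the normals are the sites. Any two unit edges can be completed to an equilateral pentagon. So, by (\ref{gram}), two sites belong to some minimal perfect porcupine if and only if their angular separation lies between $\arccos\frac23\approx48.2^\circ$ and $\arccos(-\frac23)\approx131.8^\circ$. The two LIGO sites in the United States, about $27^\circ$ apart, are too close.

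Table~\ref{land} gives an exact solution with all five sites on land. Its pentagon is a triangle together with an edge traversed out and back. It has $b=-1$, $81X_\alpha=(0,-8\sqrt3,8\sqrt3,0,6)$ and $81Y=-24\sqrt5$. With $\hat p$ pointing east and $\hat q$ north, the five values of $81F_\alpha$ would be $24\sqrt5\,i$, $-28\sqrt3-12\sqrt5\,i$, $28\sqrt3-12\sqrt5\,i$, $-24\sqrt5\,i$ and $-6+24\sqrt5\,i$. Dividing these by $81(X_\alpha+iY)$ gives ${\rm e}^{4i\psi_\alpha}$, and hence the azimuths in the table.

\begin{table}
\caption{\label{land}A minimal perfect porcupine on land. Here $L=\arccos\frac23\approx48.19^\circ$ and $\psi_0=\frac14\arccos\frac{11}{16}\approx11.64^\circ$. The azimuth $\psi_\alpha$ of the arm $\hat p_\alpha$ is measured from east toward north.}
\begin{ruledtabular}
\begin{tabular}{clcrrr}
$\alpha$&region&latitude&longitude&$\phi_\alpha$&$\psi_\alpha$\\ \hline
1&China&$L$ N&$125^\circ$E&$-90^\circ$&$45^\circ$\\
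2&USA&$L$ N&$115^\circ$W&$30^\circ$&$-\psi_0$\\
3&France&$L$ N&$5^\circ$E&$150^\circ$&$+\psi_0$\\
4&Brazil&$0$&$55^\circ$W&$-90^\circ$&$0^\circ$\\
5&Kenya&$0$&$35^\circ$E&$0^\circ$&$45^\circ$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Networks of both kinds of detector}

It remains to treat 5 detector networks with $k\geq1$ one-arm detectors and $5-k$ two-arm detectors. Write $[xy]=(\hat x\hat y+\hat y\hat x)/\sqrt2$, and similarly $[xz]$ and $[yz]$.

{\it A perfect porcupine of this type has $k\leq2$. Up to rotation and relabeling, there is exactly one with $k=2$. Those with $k=1$ form two one-parameter families. Both start from a single arm along $\hat z$ together with $(\hat x\hat x-\hat y\hat y)/\sqrt2$, $[xy]$, $[xz]$ and $[yz]$. In one family the pair $[xz],[yz]$ is rotated about $\hat z$, and in the other the pair $[xy],[xz]$ is rotated about $\hat x$.}

By property (i), we are looking for orthonormal bases of $V$. Two one-arm tensors are orthogonal when $g_{\alpha\beta}^2=1/3$.

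Suppose $k\geq3$. The grammian of any three of the arms has determinant $2g_{12}g_{13}g_{23}$, which cannot be negative. So we may choose signs to make every off-diagonal $g_{\alpha\beta}$ equal to $1/\sqrt3$. The $k\times k$ grammian then has eigenvalues $1-1/\sqrt3$ and $1+(k-1)/\sqrt3$. It is nonsingular, so $k=3$, and these are also the eigenvalues of $\sum\hat m\hat m$. But (\ref{square}) now reads $\sum\hat m\hat m-\sum\hat r\hat r=\frac13I$. A vector perpendicular to both normals would be an eigenvector of $\sum\hat m\hat m$ with eigenvalue $1/3$, a contradiction.

For $k=2$, put the arms along $(\pm\sin\gamma,0,\cos\gamma)$ with $\cos2\gamma=1/\sqrt3$. The orthogonal complement of their tensors has the orthonormal basis $B$, $[xy]$, $[yz]$, where $B={\rm diag}(\cos^2\gamma,-\cos2\gamma,-\sin^2\gamma)$. The element with coordinates $(a_1,a_2,a_3)$ has determinant $a_1Q(a)$, where
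\begin{equation}
Q(a)=\frac{a_1^2}{6\sqrt3}+\frac{a_2^2\sin^2\gamma-a_3^2\cos^2\gamma}{2}.
\end{equation}
We need an orthonormal triple on which $a_1Q$ vanishes. The three values of $Q$ add up to ${\rm Tr}\,Q=-1/(3\sqrt3)\neq0$, so some member has $a_1=0$. If two did, the third would be $\pm B$, which is nonsingular. So exactly one does, and it satisfies $Q(a)={\rm Tr}\,Q$, that is,
\begin{equation}
a_1=0,\quad a_2^2=\frac12-\frac{1}{6\sqrt3},\quad a_3^2=\frac12+\frac{1}{6\sqrt3}.
\end{equation}
On the plane perpendicular to this member, $Q$ is traceless and nonzero. It therefore has exactly two null lines, which are perpendicular. These are the last two detectors. The two signs of $a_2a_3$ are related by a half turn about $\hat z$.

For $k=1$, put the arm along $\hat z$. The orthogonal complement consists of the $h\in V$ with $h_{zz}=0$. It has orthonormal complex coordinates $a=\sqrt2(h_{xz}+ih_{yz})$ and $a'=\sqrt2(h_{xx}+ih_{xy})$, in which $\det h\propto{\rm Re}(a^2\overline{a'})$. So each two-arm detector has the form
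\begin{equation}
(a,a')=(\rho\,{\rm e}^{i\vartheta},\,i\rho'{\rm e}^{2i\vartheta}),
\end{equation}
with $\rho,\rho'$ real and $0\leq\vartheta<\pi$. An orthonormal basis obeys $\sum a\,a'=\sum\bar a\,a'=0$. Together with their complex conjugates, these equations say that
\begin{equation}
\sum_{\alpha=1}^4\rho_\alpha\rho'_\alpha{\rm e}^{-3i\vartheta_\alpha}\,({\rm e}^{2i\vartheta_\alpha})^j=0\qquad(j=0,1,2,3).
\end{equation}
This is a Vandermonde system, so $\rho\rho'$ sums to zero over each set of detectors with a common $\vartheta$. If every $\rho_\alpha\rho'_\alpha$ vanishes, two detectors lie in the $a$ plane and two in the $a'$ plane. This is the first family. Otherwise two detectors share a value of $\vartheta$, which we rotate to 0. They span the plane of $[xz]$ and $[xy]$. On the perpendicular plane, $a$ is imaginary and $a'$ is real, so the determinant vanishes only on the two axes. This is the second family. Conversely, every member of either family is an orthonormal basis of the required kind.

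\section{Discussion}

We have seen that the design of a minimal two-arm perfect porcupine splits in two. The sites must satisfy the quadrupole condition (\ref{sites}), and the arms then follow from a formula. The pentagon has two free parameters, and the orientation relative to the Earth adds three. Any site may also be replaced by its antipode. This freedom can be spent on geography at no cost in isotropy. Table~\ref{land} shows that the continents leave enough room, though it takes no account of terrain or of the Earth's flattening. Wide separations do not affect the isotropy of the SNR, but the direction-finding results of \cite{Boyle1} still assume separations well below a wavelength.

The quadrupole condition is necessary for any number of identical two-arm detectors, but it is not sufficient in general. Put two detectors at each vertex of a regular tetrahedron. The quadrupole vanishes, and (\ref{D}) applies with $\frac85|\vec x|^4$ in place of $|\vec x|^4$. The value of $D$ on the four normals is then $-\frac{8}{27}-\frac{8}{45}\neq0$, whatever the azimuths. I have not found the general solution for $N\geq6$ two-arm or $N\geq9$ one-arm detectors, and that part of the problem in \cite{Boyle2} remains open. Note also that the gap at $N=7,8$ concerns identical one-arm detectors; with unequal sensitivities, both sizes occur \cite{Boyle1}.

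Finally, $V$ is also the space of real atomic $d$ orbitals. Orthonormal sets of five congruent $d$ orbitals with a five-fold axis were studied by Powell \cite{Powell} and by Pauling and McClure \cite{PM}. In that language, Eqs.~(\ref{solution}, \ref{XY}) list every orthonormal basis in which all five orbitals have the cloverleaf shape of $d_{xy}$.

\begin{thebibliography}{99}

\bibitem{GW150914} B.~P.~Abbott {\it et al.}, Phys. Rev. Lett. {\bf 116}, 061102 (2016).

\bibitem{Schutz} B.~F.~Schutz, Class. Quantum Grav. {\bf 28}, 125023 (2011).

\bibitem{Boyle1} L.~Boyle, ``Perfect porcupines: ideal networks for low frequency gravitational wave astronomy,'' arXiv:1003.4946.

\bibitem{JM} W.~W.~Johnson and S.~M.~Merkowitz, Phys. Rev. Lett. {\bf 70}, 2367 (1993).

\bibitem{Cerdonio} M.~Cerdonio {\it et al.}, Phys. Rev. Lett. {\bf 71}, 4107 (1993).

\bibitem{Boyle2} L.~Boyle, ``The general theory of porcupines, perfect and imperfect,'' arXiv:1008.4997.

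\bibitem{DGS} P.~Delsarte, J.~M.~Goethals and J.~J.~Seidel, Geom. Dedicata {\bf 6}, 363 (1977).

\bibitem{Reznick} B.~Reznick, ``Some constructions of spherical 5-designs,'' Linear Algebra Appl. {\bf 226--228}, 163 (1995).

\bibitem{HS} R.~H.~Hardin and N.~J.~A.~Sloane, Discrete Comput. Geom. {\bf 15}, 429 (1996), arXiv:math/0207211.

\bibitem{Bajnok} B.~Bajnok, European J. Combin. {\bf 12}, 377 (1991).

\bibitem{DS} K.~Dykema and N.~Strawn, ``Manifold structure of spaces of spherical tight frames,'' arXiv:math/0307367.

\bibitem{HK} J.-C.~Hausmann and A.~Knutson, Enseign. Math. {\bf 43}, 173 (1997).

\bibitem{Havel} T.~F.~Havel, J. Symbolic Comput. {\bf 11}, 579 (1991).

\bibitem{KM} M.~Kapovich and J.~Millson, ``On the moduli space of polygons in the Euclidean plane,'' J. Differential Geom. {\bf 42}, 430 (1995).

\bibitem{Powell} R.~E.~Powell, J. Chem. Educ. {\bf 45}, 45 (1968).

\bibitem{PM} L.~Pauling and V.~McClure, J. Chem. Educ. {\bf 47}, 15 (1970).

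\end{thebibliography}

\end{document}
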